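\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage{amsfonts}
\newcommand{\de}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ddbar}{\sqrt{-1} \partial \overline{\partial}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\mn}{\sqrt{-1}}
\newcommand{\tr}[2]{\mathrm{tr}_{#1}{#2}}
\newcommand{\ti}[1]{\tilde{#1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

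\title[The scalar balanced Calabi-Yau equation]
{The scalar Calabi-Yau equation for balanced metrics with a nonnegative zero order term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Calabi-Yau equation for metrics whose $(n-1)$-th power is $\omega_0^{n-1}+\ddbar(u\omega^{n-2})$. We solve it for every volume form when $\ddbar\omega^{n-2}$ is nonnegative and is annihilated by a nonnegative $(1,1)$ form of rank at least two. This applies to the standard balanced metrics on complex parallelizable nilmanifolds and on Goldstein-Prokushkin threefolds.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected complex manifold of dimension $n\ge 3$. A Hermitian metric $\omega_0$ on $M$ is \emph{balanced} if $d\omega_0^{n-1}=0$ \cite{Mi}. By Yau's theorem \cite{Ya}, each K\"ahler class contains a metric with any given volume form, up to scale. A well-known conjecture asks for the same statement for balanced metrics (see \cite{FWW1, To}).

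The usual way to turn this into an elliptic equation for one function is to fix a Hermitian metric $\omega$ and, given $F\in C^\infty(M)$, to look for $u\in C^\infty(M)$ and $b\in\mathbb{R}$ with
\begin{equation}\label{cy}
\ti{\omega}^{n-1}:=\omega_0^{n-1}+\ddbar(u\,\omega^{n-2})>0,\qquad \ti{\omega}^n=e^{F+b}\omega^n.
\end{equation}
If $\omega_0$ is balanced then so is $\ti{\omega}$, and it lies in the same class. The problem of solving \eqref{cy} was raised by Tosatti and by Tosatti-Weinkove (see \cite[Section 4]{To} and \cite{TW2}). The basic case is that of a single balanced metric $\omega=\omega_0$.

Equation \eqref{cy} contains a gradient term, and also a zero order term whose coefficient is the $(n-1,n-1)$ form
$$X=\ddbar\omega^{n-2}.$$
Both terms vanish when $\omega$ is K\"ahler. In that case \eqref{cy} was solved by Fu-Wang-Wu \cite{FWW2} under a curvature assumption, and by Tosatti-Weinkove \cite{TW1} without it. The work of Sz\'ekelyhidi-Tosatti-Weinkove \cite{STW} on the Gauduchon conjecture covers the case $X=0$. George \cite{Ge} treated the case $X\le 0$, in which the linearized operator obeys the maximum principle. The underdetermined problem, where $u\omega^{n-2}$ is replaced by an arbitrary $(n-2,n-2)$ form, is of a different nature; see \cite{FWW1, Wa}.

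None of these results applies when $\omega$ is a non-K\"ahler balanced metric. For balanced $\omega$ the trace of $X$ is a positive multiple of the squared norm of the torsion (see \cite[Section 2]{Ge}), so $X\le 0$ forces $d\omega=0$. The sign which occurs in the standard examples is $X\ge 0$, and then the maximum principle fails.

Our main result gives existence for this sign.

\begin{theorem}\label{main}
Let $\omega$ and $\omega_0$ be Hermitian metrics on $M$ with $X=\ddbar\omega^{n-2}\ge 0$. Assume that there is a smooth real $(1,1)$ form $\gamma$ such that, at every point,
\begin{equation}\label{hyp}
\gamma\ge 0,\qquad \mathrm{rank}\,\gamma\ge 2,\qquad \gamma\wedge X=0.
\end{equation}
Then \eqref{cy} has a smooth solution $(u,b)$ for every $F\in C^\infty(M)$. More precisely, there is a constant $m_0$, depending only on $M,\omega,\omega_0,\gamma$ and $\sup_M|F|$, such that for each $m\ge m_0$ there is a solution $u$ whose average with respect to $\omega^n$ equals $m$.
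\end{theorem}

The rank of $X$ is allowed to vary, and $F$ need not be small or have any symmetry. If $X\ge0$ and $\gamma\ge 0$ satisfies $\de\db\gamma=0$, then $\gamma\wedge X=0$ holds automatically, because it is a nonnegative form with zero integral. This leads to the following.

\begin{corollary}\label{cor}
Equation \eqref{cy} is solvable for all $\omega_0$ and $F$ in each of the following cases.
\begin{enumerate}
\item[(i)] $\ddbar\omega^{n-2}\ge 0$, and $M$ admits a holomorphic submersion onto a compact complex surface, or onto a K\"ahler manifold of dimension at least two.
\item[(ii)] $M=\Gamma\backslash G$ is complex parallelizable with $\dim_{\mathbb{C}}\mathfrak{g}/[\mathfrak{g},\mathfrak{g}]\ge 2$, and $\omega$ is left-invariant.
\item[(iii)] $\pi:M\to N$ is a principal elliptic bundle over a K\"ahler manifold $(N,\omega_N)$, and $\omega=\pi^*\omega_N+\mn\theta\wedge\ov{\theta}$, where $\theta$ is a connection $(1,0)$ form whose curvature is primitive of type $(1,1)$.
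\end{enumerate}
\end{corollary}

The metrics in (ii) and (iii) are balanced. Case (ii) contains all complex parallelizable nilmanifolds, such as the Iwasawa manifold. Case (iii) contains the Goldstein-Prokushkin threefolds \cite{GP} on which Fu-Yau \cite{FY} solved the Strominger system. As far as we know, these are the first non-K\"ahler balanced metrics $\omega=\omega_0$ for which \eqref{cy} is shown to be solvable for every $F$.

\begin{remark}
The theorem is false if the rank of $\gamma$ is only assumed to be at least one; see Section \ref{rank}. We do not treat the case where $X$ is indefinite, and we do not prove the conjecture on volume forms for arbitrary balanced manifolds. We also make no claim of uniqueness for a given $m$.
\end{remark}

The proof looks for solutions close to a large constant $m$. As long as $u\ge 0$, the term $uX$ only adds positivity. The difficulty is that the volume form of $\ti{\omega}$ may then grow like a power of $m$, and we must show that the oscillation of $u$ nevertheless stays small compared with $m$. This is done in Section \ref{sectionzero}. Condition \eqref{hyp} implies that the set where $u$ is far below $m$ has small capacity. We split this set into a part of small Hausdorff content, which is excluded by a barrier made of Riesz kernels, and a part of very small measure, which is excluded by the Aleksandrov-Bakelman-Pucci estimate. Section \ref{sectionsecond} contains the second order estimate. It follows the scheme of \cite{HMW, Sz, STW}, and handles the largest eigenvalue as in \cite{BCD, TW3}. In Section \ref{sectionproof} we derive the remaining estimates and conclude by a degree argument.

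\section{Zero order estimate}\label{sectionzero}

Write $g$ for the metric associated to $\omega$, and $\Delta v=g^{i\ov{j}}v_{i\ov{j}}$. Determinants, traces and eigenvalues of Hermitian tensors are taken with respect to $g$. The map $\frac{1}{(n-2)!}*$ identifies real $(n-1,n-1)$ forms with Hermitian tensors, and preserves positivity. Let $h>0$, $\xi\ge 0$ and $Z(dv)$ be the tensors corresponding to
$$\omega_0^{n-1},\qquad X,\qquad 2\re(\mn\de v\wedge\db\omega^{n-2}),$$
and set
$$(\cD v)_{i\ov{j}}=(\Delta v)g_{i\ov{j}}-v_{i\ov{j}}+Z(dv)_{i\ov{j}}.$$
Then $\ti{\omega}^{n-1}$ corresponds to $h+u\xi+\cD u$, which has determinant $(n-1)^n(\ti{\omega}^n/\omega^n)^{n-1}$. After renaming the constant $b$, equation \eqref{cy} is therefore the case $t=1$ of
\begin{equation}\label{pde}
\begin{split}
&\hat{g}:=h+\big((1-t)m+tu\big)\xi+\cD u>0,\\
&\log\det\hat{g}=f_t+b,\qquad f_t:=t(n-1)F+(1-t)\log\det(h+m\xi).
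\end{split}
\end{equation}
Here $t\in[0,1]$, and $m$ is a large constant.

\begin{theorem}\label{0th}
Under the hypotheses of Theorem \ref{main}, there are constants $m_0$ and $C$, depending only on $M,\omega,\omega_0,\gamma$ and $\sup_M|F|$, with the following property. If $m\ge m_0$, and $u\ge 0$ is a smooth solution of \eqref{pde} with average $m$, then
$$\frac{m}{2}\le u\le 2m,\qquad |b|\le C\log m.$$
\end{theorem}

In this section $c$ and $C$ denote positive constants with the dependence just stated. In particular they are independent of $m$ and $t$. Let $d$ be the distance function of $g$, and fix
$$\ve=\frac{1}{2n^3},\qquad s=2n-2-\ve.$$
Note that $s>2$, since $n\ge 3$.

We need two lemmas. The first is a variant of the classical comparison between capacity and Hausdorff content (cf. \cite[Chapter 5]{AH}).

\begin{lemma}\label{cover}
Let $\chi\ge 0$ be a smooth function with
\begin{equation}\label{small}
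\int_M(\chi+|\nabla\chi|^2)\,\omega^n\le \frac{C}{m}.
\end{equation}
If $m$ is large, then there are a set $E\subset M$ and finitely many points $x_i\in M$ and radii $r_i\in(0,1]$ such that
\begin{equation}\label{cov1}
\{\chi\ge 1/4\}\subset E\cup\bigcup_i B(x_i,Cr_i),\qquad \mathrm{Vol}(E)\le Cm^{-2n^2},
\end{equation}
\begin{equation}\label{cov2}
\sum_i r_i^s\le Cm^{-1+\frac{1}{2n}}(\log m)^2,
\end{equation}
and, for all $x\in M$ and $R>0$,
\begin{equation}\label{cov3}
\sum_{i\,:\,r_i+d(x,x_i)\le R}r_i^s\le CR^s.
\end{equation}
\end{lemma}

\begin{proof}
Cover $M$ by finitely many half-open coordinate unit cubes, each relatively compact in its chart. It is enough to work in one of them. Choose an integer $J$ with $m^{n^2}\le 2^J\le 2m^{n^2}$. For $0\le k\le J$, let $a_k(x)$ be the Euclidean average of $\chi$ over the dyadic cube of side $2^{-k}$ containing $x$. By \eqref{small}, $a_0\le 1/16$ when $m$ is large.

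The Poincar\'e inequality on the cubes of side $2^{-J}$ gives $\int|\chi-a_J|^2\le C4^{-J}$. Hence
$$E=\{\chi\ge 1/4\}\cap\{a_J<1/8\}$$
has volume at most $Cm^{-2n^2}$.

If $a_J(x)\ge 1/8$, then $|a_{k+1}(x)-a_k(x)|\ge 1/(16J)$ for some $k<J$. By the Poincar\'e inequality, the dyadic cube $D$ of side $r=2^{-k}$ containing $x$ then satisfies
$$\int_D|\nabla\chi|^2\ge cJ^{-2}r^{2n-2}.$$
The maximal cubes among those obtained in this way are disjoint and cover $\{a_J\ge 1/8\}$. Their sides are at least $2^{-J}$, and so they satisfy
$$\sum r^s\le 2^{J\ve}\sum r^{2n-2}\le C2^{J\ve}J^2m^{-1}\le Cm^{-1+\frac{1}{2n}}(\log m)^2.$$

Among the finitely many covers of $\{a_J\ge 1/8\}$ by dyadic cubes of side at least $2^{-J}$, choose one which minimizes $\sum r^s$. Let $D_i$ be its cubes, with centers $x_i$ and sides $r_i$. Then \eqref{cov1} and \eqref{cov2} hold. By minimality, every dyadic cube $D$ of side $r$ satisfies $\sum_{D_i\subset D}r_i^s\le r^s$, since otherwise we could replace these $D_i$ by $D$. The cubes counted in \eqref{cov3} are contained in a bounded number of dyadic cubes of side comparable to $\min(R,1)$, and \eqref{cov3} follows.
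\end{proof}

The second lemma adapts to the operator $\cD$ the Riesz kernels used by Harvey-Lawson \cite{HL}.

\begin{lemma}\label{kernel}
For each $y\in M$ and $r\in(0,1]$ there is a function $G_{y,r}\in C^\infty(M)$ such that, with $\rho=r+d(\cdot,y)$,
$$-C\rho^{2-s}\le G_{y,r}\le 0,\qquad \cD G_{y,r}\ge (c\rho^{-s}-C)g.$$
\end{lemma}

\begin{proof}
Take holomorphic coordinates of uniform size centered at $y$, in which $g(y)$ is the identity. Put $a=s-2$, $\sigma^2=r^2+|z|^2$ and $G=-\sigma^{-a}$. Then
$$G_{i\ov{j}}=\frac{a}{2}\sigma^{-s}\left(\delta_{ij}-\frac{s}{2}\,\frac{\ov{z}_iz_j}{\sigma^2}\right).$$
The sum of any $n-1$ Euclidean eigenvalues of this matrix is at least
$$\frac{a}{2}\sigma^{-s}\left(n-1-\frac{s}{2}\right)=\frac{a\ve}{4}\sigma^{-s}.$$
Replacing the Euclidean metric by $g$ changes $(\Delta G)g_{i\ov{j}}$ by $O(|z|\sigma^{-s})$. We also have $|Z(dG)|\le C|z|\sigma^{-s}$. Hence $\cD G\ge c\sigma^{-s}g$ on a ball $\{|z|\le 2r_0\}$, with $r_0$ uniform. Let $G_{y,r}$ be the product of $G$ with a cutoff function which is supported in this ball and equals $1$ on $\{|z|\le r_0\}$. Outside the smaller ball it is uniformly bounded in $C^2$, and the lemma follows.
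\end{proof}

\begin{proof}[Proof of Theorem \ref{0th}]
Write $\langle\,,\rangle$ for the inner product on Hermitian tensors. By \eqref{hyp} we have $\langle\gamma,\xi\rangle=0$. Since both tensors are nonnegative, their ranges are orthogonal. Thus $\xi$ has rank at most $n-2$, and
\begin{equation}\label{f0}
-C\le f_0=\log\det(h+m\xi)\le (n-2)\log m+C.
\end{equation}

We start with integral estimates. The operator $Hv=\langle\gamma,\cD v\rangle$ has smooth coefficients and no zero order term. Its principal part is given by the tensor $(\tr{g}{\gamma})g-\gamma$, which is positive definite because $\gamma$ has rank at least two. We may therefore write
$$Hv=\mathrm{div}(\mathbf{A}\nabla v)+\mathbf{B}\cdot\nabla v,$$
with $\mathbf{A}$ positive definite. Put $w=\sup_Mu-u$. The inequality $\langle\gamma,\hat{g}\rangle\ge 0$ gives
$$Hw\le C,\qquad w\ge 0,\qquad \inf_Mw=0.$$
The weak Harnack inequality \cite[Theorem 8.18]{GT}, applied along chains of balls starting at a zero of $w$, yields
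\begin{equation}\label{l1}
\int_Mw\,\omega^n\le C.
\end{equation}
So $m\le\sup_Mu\le m+C\le 2m$ for large $m$. Since $u\ge 0$, we also get $\ov{w}:=\sup_Mw\le 2m$. Now multiply $Hw\le C$ by $\ov{w}-w\ge 0$ and integrate by parts. Using \eqref{l1},
$$\int_M\mathbf{A}\nabla w\cdot\nabla w\;\omega^n\le C\ov{w}+\int_M(\mathrm{div}\,\mathbf{B})\left(\ov{w}w-\frac{w^2}{2}\right)\omega^n\le Cm.$$
Hence $\chi=w/m$ satisfies \eqref{small}.

Next we bound the determinant. At a maximum point of $u$ we have $\cD u\le 0$, and so $\hat{g}\le 2(h+m\xi)$. At this point $b\le tf_0+C$. By \eqref{f0} we obtain $b\le t(n-2)\log m+C$, and then
\begin{equation}\label{det}
\det\hat{g}\le Cm^{n-2}\quad\textrm{on }M.
\end{equation}
At a minimum point of $u$ we have $\hat{g}\ge h$, which gives $b\ge -C\log m$.

It remains to prove that $u\ge m/2$. Apply Lemma \ref{cover} to $\chi$, write $U=\bigcup_iB(x_i,Cr_i)$, and define
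$$\phi=\Lambda\sum_ir_i^s\,G_{x_i,r_i},\qquad \Lambda=m^{1-\frac{1}{n}}.$$
Fix $x\in M$ and group the indices $i$ according to the dyadic size $2^{-k}$ of $r_i+d(x,x_i)$. By Lemma \ref{kernel} and \eqref{cov3}, the $k$-th group contributes at most $C\Lambda2^{-2k}$ to $|\phi(x)|$. As $k$ is bounded below,
\begin{equation}\label{phi1}
-C\Lambda\le\phi\le 0.
\end{equation}
By \eqref{cov2}, $\Lambda\sum_ir_i^s$ tends to zero as $m\to\infty$. So for large $m$, Lemma \ref{kernel} gives
\begin{equation}\label{phi2}
\cD\phi+\frac{1}{4}h\ge 0\ \textrm{ on }M,\qquad \cD\phi+\frac{1}{4}h\ge c\Lambda g\ \textrm{ on }U.
\end{equation}

Suppose that $\inf_Mu<m/2$. We apply the Aleksandrov-Bakelman-Pucci method of B\l ocki \cite{B} and Sz\'ekelyhidi \cite{Sz} to $u-\phi$. Take a coordinate unit ball $B_1$ centered at a minimum point of $u-\phi$, and set $V=u-\phi+\delta|z|^2$, where $\delta\in(0,1)$ is a uniform constant chosen below. Then $V\ge V(0)+\delta$ on $\de B_1$. By \cite[Proposition 10]{Sz},
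\begin{equation}\label{abp}
c\,\delta^{2n}\le\int_P\det(D^2V),
\end{equation}
where $P$ is the set of $x\in B_1$ such that $|DV(x)|<\delta/2$ and the tangent plane of $V$ at $x$ lies below $V$ on $B_1$.

Let $x\in P$. Using \eqref{phi1}, for large $m$ we have
$$u(x)\le V(x)\le V(0)+\frac{\delta}{2}\le\frac{m}{2}+C\Lambda+1\le\frac{3m}{4}.$$
So $\chi(x)\ge 1/4$, and $x\in E\cup U$. Moreover $D^2V(x)\ge 0$, so the tensor $\Theta_{i\ov{j}}=(\Delta V)g_{i\ov{j}}-V_{i\ov{j}}$ is nonnegative at $x$. Since $|DV(x)|<\delta/2$, we have $\cD(u-\phi)\ge\Theta-C\delta g$ at $x$. Fix $\delta$ so that $C\delta g\le h/4$. The coefficient of $\xi$ in \eqref{pde} is nonnegative, and therefore
\begin{equation}\label{three}
\hat{g}\ge\frac{1}{2}h+\left(\cD\phi+\frac{1}{4}h\right)+\Theta\quad\textrm{at }x.
\end{equation}
All three terms on the right are nonnegative.

If $x\in U$, then \eqref{phi2} and \eqref{three} give $\det\hat{g}\ge c\Lambda^n=cm^{n-1}$. This contradicts \eqref{det} for large $m$. Hence $P\subset E$. From \eqref{det} and \eqref{three} we also get $(n-1)\Delta V=\tr{g}{\Theta}\le Cm^{n-2}$ on $P$. As $D^2V\ge 0$ there, it follows that $\det(D^2V)\le Cm^{2n(n-2)}$ on $P$. Now \eqref{abp} and \eqref{cov1} give
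$$c\le Cm^{2n(n-2)}m^{-2n^2}=Cm^{-4n},$$
which is impossible for large $m$.
\end{proof}

\section{Second order estimate}\label{sectionsecond}

From now on $m\ge m_0$ is fixed. Constants may depend on $m$ and on derivatives of $F$, but not on $t$ or on the solution. We prove an estimate of Hou-Ma-Wu type \cite{HMW}. For $\xi=0$ it is due to Sz\'ekelyhidi-Tosatti-Weinkove \cite{STW}, and related estimates are proved by Guan-Nie \cite{GN}. Since our background tensor depends on $u$, we give a complete proof.

\begin{theorem}\label{2nd}
Let $u$ be as in Theorem \ref{0th}. Then
$$\sup_M|\ddbar u|_g\le CK,\qquad\textrm{where }K=1+\sup_M|\de u|_g^2.$$
\end{theorem}

\begin{proof}
Lower indices denote Chern covariant derivatives, and we use unitary frames. Write
$$Z(du)_{i\ov{j}}=\sum_p\left(Z^p_{i\ov{j}}u_p+\ov{Z^p_{j\ov{i}}u_p}\right).$$
If $\theta^1,\dots,\theta^n$ is the coframe, then $Z^p_{i\ov{j}}\,\omega^n$ is a fixed multiple of $\theta^j\wedge\ov{\theta^i}\wedge\theta^p\wedge\db\omega^{n-2}$. So the tensor $Z^p_{i\ov{j}}$ is skew in $j$ and $p$, and the same holds for its covariant derivatives. In particular, without summation,
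\begin{equation}\label{skew}
Z^j_{i\ov{j}}=0,\qquad (\nabla Z)^j_{i\ov{j}}=0.
\end{equation}
This is the structure exploited in \cite{STW}.

Define $A=\frac{\tr{g}{\hat{g}}}{n-1}g-\hat{g}$, so that $\hat{g}=(\tr{g}{A})g-A$. Then
$$A_{i\ov{j}}=u_{i\ov{j}}+\sum_p\left(W^p_{i\ov{j}}u_p+\ov{W^p_{j\ov{i}}u_p}\right)+S_{i\ov{j}}+uS'_{i\ov{j}},$$
where $W,S,S'$ are smooth tensors with uniform bounds, and $W^p_{i\ov{j}}=-Z^p_{i\ov{j}}$ for $i\ne j$. Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $A$. Those of $\hat{g}$ are $\mu_i=\sum_{k\ne i}\lambda_k$, and $0<\mu_1\le\dots\le\mu_n$. Since $\tr{g}{A}>0$, we have $\lambda_1>0$ and $|\lambda_i|\le(n-1)\lambda_1$.

Consider
$$Q=\log\lambda_1+\kappa\frac{|\de u|^2_g}{K}+\psi(u),\qquad \kappa=\frac{1}{40},\qquad \psi(u)=e^{B(2m-u)},$$
where $B$ is a large constant. Then $-\psi'\ge B$ and $\psi''=B|\psi'|$. Let $x_0$ be a maximum point of $Q$. It is enough to bound $\lambda_1/K$ at $x_0$. So we assume that
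\begin{equation}\label{large}
\lambda_1\ge RK\quad\textrm{at }x_0,
\end{equation}
where $R\ge 1$ will be chosen last. Until the end of the proof, constants $C$ and $O(\cdot)$ are independent of $B$, of $R$, and of the number $\delta$ introduced below.

We compute at $x_0$, in a frame in which $A$ is diagonal. Note that $|u_{i\ov{j}}|\le C\lambda_1$. Set
$$c_i=\sum_{j\ne i}\frac{1}{\mu_j},\qquad \cT=\sum_j\frac{1}{\mu_j},\qquad \beta^p=\sum_j\frac{Z^p_{j\ov{j}}}{\mu_j}.$$
By Theorem \ref{0th}, $\det\hat{g}$ is bounded, so $\mu_1\le C$ and $\cT\ge C^{-1}$. Using \eqref{skew} for the last inequality, we have
\begin{equation}\label{ci}
c_1\le c_i\le\cT\le nc_i\ \textrm{ for }i\ge 2,\qquad |\beta^p|\le Cc_p\ \textrm{ for all }p.
\end{equation}
Define
$$Lv=\sum_j\frac{(\cD v)_{j\ov{j}}}{\mu_j}=\sum_ic_iv_{i\ov{i}}+2\re\sum_p\beta^pv_p.$$
Since $u\ge 0$ and $\xi\ge 0$, we have $\hat{g}-\cD u\ge h\ge\tau g$ for a uniform $\tau>0$. Hence
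\begin{equation}\label{Lu}
Lu\le n-\tau\cT.
\end{equation}
We will also use the quantities
\begin{gather*}
\cG=\sum_{i,p}c_i\left(|u_{pi}|^2+|u_{p\ov{i}}|^2\right),\qquad \cH=\sum_ic_i|u_i|^2,\\
\cE=\sum_{i,p}c_i|u_{pi}|+\lambda_1\cT.
\end{gather*}

The commutation formulae for the Chern connection (see \cite[Section 3]{TW3}) show that $u_{ij}-u_{ji}=O(\sqrt{K})$, and that reordering the indices of a third derivative of type $(2,1)$ or $(1,2)$ changes it by $O(\lambda_1)$. They also give
\begin{equation}\label{comm3}
|u_{ki\ov{i}}-u_{i\ov{i}k}|+|u_{\ov{k}i\ov{i}}-u_{i\ov{i}\,\ov{k}}|\le C\sum_p|u_{p\ov{i}}|+C\sqrt{K},
\end{equation}
\begin{equation}\label{comm4}
|u_{1\ov{1}i\ov{i}}-u_{i\ov{i}1\ov{1}}|\le C\sum_q|u_{1\ov{q}i}|+C\lambda_1.
\end{equation}

One derivative of \eqref{pde} gives
\begin{equation}\label{1d}
\sum_ic_iu_{i\ov{i}k}+\sum_p\left(\beta^pu_{pk}+\ov{\beta^p}u_{\ov{p}k}\right)=O(\sqrt{K}\,\cT).
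\end{equation}
Multiply by $u_{\ov{k}}$, sum over $k$, and use \eqref{comm3}. We get
\begin{equation}\label{Lgrad}
L|\de u|^2_g\ge\cG-C\sqrt{K}\sum_{i,p}c_i|u_{p\ov{i}}|-CK\cT\ge\frac{1}{2}\cG-CK\cT.
\end{equation}

To handle $\lambda_1$, define a smooth function $\ell$ on $M$ by
\begin{equation}\label{ell}
\log\ell+\kappa\frac{|\de u|^2_g}{K}+\psi(u)=Q(x_0).
\end{equation}
Then $\ell\ge\lambda_1$, with equality at $x_0$. Let $\nu$ be the multiplicity of $\lambda_1$ at $x_0$. We use \cite[Lemma 3.2]{TW3}, a complex form of \cite[Lemma 5]{BCD}, whose proof applies to any smooth Hermitian tensor. It states that at $x_0$, for each $i$,
\begin{equation}\label{visc}
A_{k\ov{l},i}=\ell_i\delta_{kl}\ \textrm{ for }k,l\le\nu,\qquad \ell_{i\ov{i}}\ge A_{1\ov{1},i\ov{i}}+\sum_{q>\nu}\frac{|A_{1\ov{q},i}|^2+|A_{q\ov{1},i}|^2}{\lambda_1-\lambda_q}.
\end{equation}
The formula for $A$ shows that
\begin{equation}\label{A3}
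A_{k\ov{l},i}=u_{k\ov{l}i}+\sum_pW^p_{k\ov{l}}u_{pi}+O(\lambda_1),
\end{equation}
and that
$$A_{1\ov{1},i\ov{i}}=u_{1\ov{1}i\ov{i}}+\sum_p\left(W^p_{1\ov{1}}u_{pi\ov{i}}+\ov{W^p_{1\ov{1}}}u_{\ov{p}i\ov{i}}\right)+O\Big(\sum_p|u_{pi}|+\lambda_1\Big).$$
By \eqref{1d} and \eqref{ci}, both $\sum_ic_iu_{pi\ov{i}}$ and $\sum_ic_iu_{\ov{p}i\ov{i}}$ are $O(\cE)$. Together with \eqref{comm4} and \eqref{A3}, this gives
$$\sum_ic_iA_{1\ov{1},i\ov{i}}\ge\re\sum_ic_iu_{i\ov{i}1\ov{1}}-C\sum_{i,q}c_i|A_{1\ov{q},i}|-C\cE.$$
In the middle sum, $A_{1\ov{1},i}=\ell_i$, and the terms with $1<q\le\nu$ vanish. For $q>\nu$ we have
$$C|A_{1\ov{q},i}|\le\frac{|A_{1\ov{q},i}|^2}{\lambda_1-\lambda_q}+C'\lambda_1.$$
So \eqref{visc} yields
\begin{equation}\label{ellii}
\sum_ic_i\ell_{i\ov{i}}\ge\re\sum_ic_iu_{i\ov{i}1\ov{1}}-C\sum_ic_i|\ell_i|-C\cE.
\end{equation}

Two derivatives of \eqref{pde} give
\begin{equation}\label{2d}
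\sum_ic_iu_{i\ov{i}1\ov{1}}+\sum_p\left(\beta^pu_{p1\ov{1}}+\ov{\beta^p}u_{\ov{p}1\ov{1}}\right)=\sum_{j,k}\frac{|\hat{g}_{j\ov{k},1}|^2}{\mu_j\mu_k}+O(\cE).
\end{equation}
Here we used \eqref{skew}: when exactly one derivative falls on the coefficients of $Z$, the terms $u_{p1}$ and $u_{\ov{p}\,\ov{1}}$ appear with coefficients $O(c_p)$. By \eqref{A3} and \eqref{ci}, the second sum on the left of \eqref{2d} equals $2\re\sum_p\beta^p\ell_p+O(\cE)$. Also $\hat{g}_{i\ov{1},1}=-A_{i\ov{1},1}$ for $i\ge 2$. Combining \eqref{ellii} and \eqref{2d}, we arrive at
\begin{equation}\label{Lell}
L\ell\ge\sum_{i\ge 2}\frac{|A_{i\ov{1},1}|^2}{\mu_1\mu_i}-C\sum_ic_i|\ell_i|-C\cE.
\end{equation}

Put $y_i=\ell_i/\lambda_1$, and for $i\ge 2$ write $A_{i\ov{1},1}=\lambda_1(y_i+e_i)$. By \eqref{A3},
$$\lambda_1e_i=\sum_p\left(W^p_{i\ov{1}}u_{p1}-W^p_{1\ov{1}}u_{pi}\right)+O(\lambda_1).$$
The derivative $u_{11}$ does not occur here, because $W^1_{i\ov{1}}=0$ by \eqref{skew}. By \eqref{ci}, every other $|u_{pq}|$ is at most $C(\cG/\cT)^{1/2}+C\sqrt{K}$. Hence
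\begin{equation}\label{ei}
|e_i|\le C+\frac{C}{\lambda_1}\left(\frac{\cG}{\cT}\right)^{1/2}.
\end{equation}

Let $0<\delta\le 1/3$ and $I=\{i:|\lambda_i|\le\delta\lambda_1\}$, so that $1\notin I$. Take $R$ large enough that $\mu_1\le\delta\lambda_1$. For $i\in I$ we have
$$\mu_i=\mu_1+\lambda_1-\lambda_i\le(1+2\delta)\lambda_1,\qquad \frac{1}{\mu_1}\le c_i\le\frac{1}{\mu_1}+c_1.$$
Using \eqref{ei}, it follows that for $i\in I$,
\[
\begin{split}
\frac{\lambda_1}{\mu_1\mu_i}|y_i+e_i|^2&\ge(c_i-c_1-2\delta c_i)|y_i|^2-2c_i|y_i||e_i|\\
&\ge(c_i-c_1-3\delta c_i)|y_i|^2-Cc_i|y_i|-\frac{C\cG}{\delta\lambda_1^2}.
\end{split}
\]
Set $c_i'=c_1$ for $i\in I$, and $c_i'=c_i$ for $i\notin I$. We have $L\log\ell=L\ell/\lambda_1-\sum_ic_i|y_i|^2$ and $\cE/\lambda_1\le C\cT+C\cG/\lambda_1^2$. So \eqref{Lell} gives
\begin{equation}\label{Llog}
L\log\ell\ge-\sum_i(3\delta c_i+c_i')|y_i|^2-C\sum_ic_i|y_i|-C\cT-\frac{C\cG}{\delta\lambda_1^2}.
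\end{equation}
Note that $c_i'\le c_i$. By the definition of $I$, we also have
\begin{equation}\label{cprime}
c_i'\le\frac{1}{\delta^2\lambda_1^2}\sum_jc_j\lambda_j^2\le\frac{C(\cG+K\cT)}{\delta^2\lambda_1^2}.
\end{equation}

Differentiating \eqref{ell} gives $y_i=-p_i-\psi'u_i$, where $p_i=\frac{\kappa}{K}\de_i|\de u|^2_g$ satisfies $\sum_ic_i|p_i|^2\le 2\kappa^2\cG/K$. By \eqref{cprime} and \eqref{large},
$$\sum_i(3\delta c_i+c_i')|y_i|^2\le 8\kappa^2\frac{\cG}{K}+6\delta(\psi')^2\cH+\frac{C(\psi')^2}{\delta^2R^2}\left(\frac{\cG}{K}+\cT\right).$$
By the Cauchy-Schwarz inequality,
$$C\sum_ic_i|y_i|\le 2\kappa^2\frac{\cG}{K}+C'\cT+|\psi'|\left(\frac{\tau}{2}\cT+C'\cH\right).$$
Now apply $L$ to \eqref{ell}, and use \eqref{Lu}, \eqref{Lgrad}, \eqref{Llog} and the last two inequalities. Since $\kappa/2-10\kappa^2=\kappa/4$, we obtain
\[
\begin{split}
0\ge{}&\frac{\kappa}{4}\frac{\cG}{K}+|\psi'|\left(B-C_0-6\delta|\psi'|\right)\cH+\left(\frac{\tau}{2}|\psi'|-C_0\right)\cT-n|\psi'|\\
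&-\frac{C_0(1+(\psi')^2)}{\delta^2R^2}\left(\frac{\cG}{K}+\cT\right),
\end{split}
\]
with $C_0$ independent of $B$, $\delta$ and $R$.

Choose $B$ so that $B\ge C_0+1$ and $\tau B/2\ge C_0+2$. Then $|\psi'|$ is uniformly bounded, and we choose $\delta$ so that $6\delta|\psi'|\le 1$. Finally choose $R$ so large that the coefficient in the last line is at most $\kappa/4$. We conclude that $\cT\le n|\psi'|\le C$. Thus all $\mu_i$ are bounded below, and by the equation they are also bounded above. Hence $\lambda_1\le C$ at $x_0$, which finishes the proof.
\end{proof}

\section{Proof of the main theorem}\label{sectionproof}

\subsection{Higher order estimates}\label{higher}
The gradient bound follows from the blow-up argument of \cite{DK, TW1, Sz}. Suppose that $u_k$ are solutions as in Theorem \ref{0th} with $R_k=\sup_M|\de u_k|_g\to\infty$. Take coordinates centered at a maximum point of $|\de u_k|_g$, with $g$ equal to the identity there, and put $v_k(z)=u_k(z/R_k)$.

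By Theorems \ref{0th} and \ref{2nd}, the functions $v_k$, their gradients and their complex Hessians are uniformly bounded on balls which exhaust $\mathbb{C}^n$. A subsequence converges in $C^{1,\alpha}_{\mathrm{loc}}$ to a bounded Lipschitz function $v$ with $|\de v(0)|=1$. Locally uniformly in $z$,
$$R_k^{-2}\hat{g}_{i\ov{j}}(z/R_k)=\Big(\sum_p(v_k)_{p\ov{p}}\Big)\delta_{ij}-(v_k)_{i\ov{j}}+o(1).$$
The smallest eigenvalue of $\hat{g}$ lies in $(0,C]$. So the sum of the $n-1$ smallest eigenvalues of $(v_k)_{i\ov{j}}$ tends to zero locally uniformly. Hence $v$ is a viscosity solution of
$$\lambda_2(v_{i\ov{j}})+\dots+\lambda_n(v_{i\ov{j}})=0.$$
Every bounded Lipschitz viscosity solution of this equation on $\mathbb{C}^n$ is constant. This is the Liouville theorem of \cite{TW1}, in the form given in \cite[Section 5]{Sz}. We have reached a contradiction, and so $|\de u|_g\le C$.

Theorem \ref{2nd} and the equation now give $C^{-1}g\le\hat{g}\le Cg$ and $|\Delta u|\le C$. In particular $u$ is bounded in $C^{1,\alpha}$ for each $\alpha<1$, so the terms of order less than two in \eqref{pde} are bounded in $C^\alpha$. The Evans-Krylov estimate for concave equations with H\"older coefficients \cite{TWWY} gives a $C^{2,\alpha}$ bound for some $\alpha>0$. Schauder estimates then bound all derivatives of $u$, uniformly in $t$.

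\subsection{Existence of a solution}
The linearization of \eqref{pde} need not be invertible for $t>0$, so we use degree theory. Let $\mathcal{B}$ be the affine space of functions in $C^{3,\alpha}(M)$ with average $m$. Let $\mathcal{U}\subset[0,1]\times\mathcal{B}\times\mathbb{R}$ be the relatively open set of triples $(t,u,b)$ with $u>0$ and $\hat{g}>0$. Define
$$\Phi:\mathcal{U}\to C^{1,\alpha}(M),\qquad \Phi(t,u,b)=\log\det\hat{g}-f_t-b.$$
This map is smooth, and for each fixed $t$ it is Fredholm of index zero. By elliptic regularity its zeros are smooth. They satisfy $u\ge m/2$, $\hat{g}\ge C^{-1}g$, and the bounds of Section \ref{higher}. Therefore $\Phi^{-1}(0)$ is a compact subset of $\mathcal{U}$.

At $t=0$ the pair $(u,b)=(m,0)$ is a zero of $\Phi$. For any other zero with $t=0$, evaluating the equation at a maximum and at a minimum of $u$ gives $b=0$. Then $u$ satisfies a homogeneous linear elliptic equation with no zero order term, so $u=m$ by the strong maximum principle. The derivative of $\Phi(0,\cdot,\cdot)$ at this zero is $(v,c)\mapsto Lv-c$, acting on functions $v$ of average zero. It is injective by the same argument, and hence invertible.

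Fredholm maps are locally proper, so $\Phi$ is proper on the closure of some neighborhood of $\Phi^{-1}(0)$. Smale's mod $2$ degree \cite{Sm} of $\Phi(t,\cdot,\cdot)$ at $0$ is thus defined and independent of $t$. It equals $1$ at $t=0$. Hence there is a zero with $t=1$, and Theorem \ref{main} is proved.

\subsection{Proof of Corollary \ref{cor}}
As noted in the introduction, it is enough to check that $X\ge 0$ and to find $\gamma\ge 0$ of rank at least two with $\de\db\gamma=0$.

In case (i), let $\gamma$ be the pullback of a K\"ahler metric, or of a Gauduchon metric \cite{Ga} if the base is a surface.

In case (ii), choose a unitary coframe of invariant holomorphic $1$-forms $\theta^1,\dots,\theta^n$ in which $\theta^1$ and $\theta^2$ are closed. Let $\gamma=\mn(\theta^1\wedge\ov{\theta^1}+\theta^2\wedge\ov{\theta^2})$. Summing over increasing multi-indices of length $n-2$,
$$X=(n-2)!\sum_I(\mn)^{(n-1)^2}\,\de\theta^I\wedge\ov{\de\theta^I}\ge 0.$$

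In case (iii), let $\gamma=\pi^*\omega_N$. Write $d\theta=\pi^*(\omega_1+\mn\omega_2)$, with $\omega_1,\omega_2$ real primitive $(1,1)$ forms. Then
$$X=-(n-2)\,\pi^*\big((\omega_1^2+\omega_2^2)\wedge\omega_N^{n-3}\big),$$
which is nonnegative by the pointwise Hodge-Riemann relations.

\subsection{The rank condition}\label{rank}
Lastly, we check that rank one is not enough in \eqref{hyp}. Let $\eta=(3+\sqrt{5})/2$, and choose a lattice in $\mathbb{C}^2$ which is preserved by $\mathrm{diag}(\eta^{-1},\eta)$. Nakamura's threefold \cite{Na} is the quotient of $\mathbb{C}\times\mathbb{C}^2$ by this lattice and by the maps
$$(z,w)\mapsto(z+2\pi\mn,w),\qquad (z,w_1,w_2)\mapsto(z+\log\eta,\eta^{-1}w_1,\eta w_2).$$
Let $\omega=\omega_0$ be the metric with unitary coframe $dz$, $e^zdw_1$, $e^{-z}dw_2$. Then $X\ge 0$ as in case (ii), and $\gamma=\mn dz\wedge d\ov{z}$ satisfies $\gamma\wedge X=0$. The form
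$$e^{z-\ov{z}}\omega=\mn\left(e^{z-\ov{z}}dz\wedge d\ov{z}+e^{2z}dw_1\wedge d\ov{w}_1+e^{-2\ov{z}}dw_2\wedge d\ov{w}_2\right)$$
is $\de\db$-closed. So $\ti{\omega}$ depends only on the class of $u$ modulo the plane $\mathcal{K}$ spanned by the real and imaginary parts of $e^{z-\ov{z}}$.

For large $k$, equation \eqref{cy} therefore defines a smooth Fredholm map $\Psi:(u,b)\mapsto F$ of index $-1$, from an open subset of $(H^{k+2}/\mathcal{K})\times\mathbb{R}$ to the Sobolev space $H^k$. The domain is covered by countably many closed sets $\mathcal{C}_j$ such that $\Psi$ is proper on $\mathcal{C}_j$, and such that near $\mathcal{C}_j$ the range of $d\Psi$ is transverse to a fixed finite-dimensional space $V_j\subset C^\infty(M)$. For each $F$, the preimage of $F+V_j$ near $\mathcal{C}_j$ is a manifold of dimension $\dim V_j-1$. So $\Psi(\mathcal{C}_j)$ meets $F+V_j$ in a null set. It follows that $\Psi(\mathcal{C}_j)\cap C^\infty(M)$ is closed and nowhere dense in $C^\infty(M)$. By Baire's theorem, there are smooth functions $F$ for which \eqref{cy} has no solution.

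\end{document}
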